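\documentclass[10pt,aps,prl,onecolumn,amssymb,amsmath]{revtex4-2}

\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{{\rm d}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Globally optimal quantum splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum spline steers a state past $m$ targets at prescribed times while changing the Hamiltonian as little as possible. The known solution consists of necessary conditions and a local search. Here the global problem is shown to be governed by a sampling number $\nu$, which compares the resolution of the data with the largest Bohr frequency that the cost allows. If $\nu\le c/\log^4(2m)$, with $c$ independent of the number of levels, the optimal spline is unique, the landscape has no traps, and the optimum is computed in polynomial time without an initial guess. For a fixed number of levels the logarithm can be dropped, whereas uniqueness can fail with $\nu<14$. The problem is NP-hard for $\nu\le m^\alpha$, for every $\alpha>0$, and under the exponential time hypothesis it is intractable already for polylogarithmic $\nu$. A sufficient condition for global optimality, with a sharp constant, is also obtained for arbitrary data.
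\end{abstract}

\maketitle

Many tasks in quantum control require a state to visit several targets in turn, under a Hamiltonian that the apparatus can vary only gradually. Brody, Holm and Meier \cite{BHM} cast this as a variational problem, whose solutions they called \textit{quantum splines}. They derived the Euler-Lagrange equations and gave a descent scheme for finding a local minimum. The cost is not convex, so this leaves open whether the computed Hamiltonian is the best one, and whether the best one can be found efficiently at all. Later work has developed the geometry and the discretisation \cite{Burnett}, treated mixed states \cite{Abr} and constraints \cite{Colombo}, and constructed smooth interpolants without minimising the cost \cite{BMV}. None of it settles these two questions.

The closest result is due to Hardering and Wirth \cite{HW}. They prove that the Riemannian cubic spline through samples of a fixed curve is unique once the mesh is fine enough, depending on the curve and the manifold. Their argument uses the fact that the spline is pinned at every node. A quantum target constrains only $2n$ of the $n(n+2)$ coordinates of the propagator in $SU(n+1)$, and the others remain free throughout the evolution. For general quantum control problems there are semidefinite bounds and hierarchies \cite{Zhang,Bondar}, and hardness results when the controls are digitised \cite{BP}.

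In this paper we determine, up to polylogarithmic factors, the sampling rate at which the global quantum spline problem becomes tractable. We (a) show that under a Nyquist-type condition the Euler-Lagrange equations single out the global minimiser; (b) give a polynomial-time scheme that finds it; (c) show that uniqueness and tractability both fail shortly beyond that condition; and (d) derive a test for global optimality that needs no sampling condition.

We begin with the cost functional. For Hermitian matrices of size $n+1$ put $\langle A,B\rangle=2\,{\rm tr}(AB)$, $|A|^2=\langle A,A\rangle$, and $\cL_AX=-\ri[A,X]$. Let $\omega(A)$ be the difference between the extreme eigenvalues of $A$. The operator $\cL_A$ is skew-adjoint, with norm $\omega(A)\le|A|$. The distance between unit vectors is $D(\psi,\phi)=2\arccos|\langle\psi|\phi\rangle|$, and an unnormalised vector stands for its ray. The corresponding projectors differ by $2\sin(D/2)$ in norm. A state with projector $\rho$, driven by $A$, therefore moves at speed $|\cL_A\rho|=|\cL_\rho A|\le|A|$.

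The data are times $0=t_0<\cdots<t_m=T$, an initial state $\psi_0$, targets $\phi_1,\ldots,\phi_m$, a tolerance $\sigma>0$, and an initial Hamiltonian $H_0$. An admissible Hamiltonian is a trace-free Hermitian $H\in W^{1,2}(0,T)$ with $H(0)=H_0$. It generates the propagator $U(t)$ and the state $\psi(t)=U(t)\psi_0$, with projector $\rho(t)$. Writing $(A,B)=\int_0^T\langle\dot A,\dot B\rangle\,\rd t$ and $\|A\|^2=(A,A)$, the cost of \cite{BHM} is
\begin{equation}
\J(H)=\half\|H\|^2+\frac1{2\sigma^2}\sum_{j=1}^mD_j^2,\qquad D_j=D(\psi(t_j),\phi_j).
\label{eq:J}
\end{equation}
Its infimum $\J_*$ is attained, because a minimising sequence has a subsequence that converges uniformly, and weakly in $W^{1,2}$. The gradient $\nabla\J$ is taken with respect to $(\cdot,\cdot)$.

Suppose that $h/\beta\le t_j-t_{j-1}\le h$ for all $j$. The mesh ratio $\beta$ is regarded as fixed, and positive constants denoted by $c$ or $C$ depend on nothing else. If $\half\|H\|^2\le E$, then $\omega(H(t))\le\Omega(E)$ at all times, where $\Omega$ and the \textit{sampling number} $\nu$ are defined by
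\begin{equation}
\Omega(E)=\omega(H_0)+\sqrt{2TE},\qquad \nu(E)=\big(h+\sigma/\sqrt h\big)\,\Omega(E).
\label{eq:nu}
\end{equation}
Near exact interpolation, when $\sigma^2\le h^3$, the number $\nu$ is within a factor of two of the node spacing times this frequency bound. Measuring time in units of $h$ multiplies $\J$ by $h^3$, divides $\sigma^2$ by $h^3$, and leaves $\nu$ unchanged. We therefore set $h=1$, so that $T\le m$.

The symbol $\tau$ will stand for either $4\lceil\log_22m\rceil^2$ or a number $\tau_n\ge2$ that depends only on $n$ and is defined in the Supplemental Material. Every statement holds for both choices.

\medskip\noindent
\textit{Theorem 1. There is a constant $c>0$ with the following properties.}

\textit{(i) If $E\ge\J_*$ and $\nu(E)\le c/\tau^2$, then the global minimiser $H_*$ is unique, and every $H$ with $\J(H)\le E$ satisfies}
\begin{equation}
\tfrac14\|H-H_*\|^2\le\J(H)-\J_*\le3\|\nabla\J(H)\|^2.
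\label{eq:PL}
\end{equation}
\textit{In particular, $H_*$ is the only solution of the Euler-Lagrange equations with cost at most $E$.}

\textit{(ii) For rational data with $\nu(\J_*)\le c/\tau^2$, a deterministic algorithm that needs no initial guess returns an $H$ with $\J(H)\le\J_*+\varepsilon$ and $\|H-H_*\|^2\le4\varepsilon$. Its running time is polynomial in the length of the data and in $\sigma$, $1/\sigma$ and $1/\varepsilon$. When $\tau=\tau_n$, the dimension is regarded as fixed.}
\medskip

For instance, let the targets be sampled from the orbit of any admissible $H^\natural$, and let $\sigma^2\le h^3$ in the original units. Then $\J_*\le\half\|H^\natural\|^2$, so $\nu(\J_*)=O(h)$, while $m\le\beta T/h$. The theorem thus applies on all sufficiently fine meshes, and the fineness required is independent of $n$ and $\sigma$. The next result shows that the hypothesis cannot be relaxed by much.

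\medskip\noindent
\textit{Theorem 2. Let $t_j=j$, $H_0=0$ and $\phi_1=\psi_0$.}

\textit{(i) For every $n\ge1$, every $\sigma\le1$ and every $m\ge100$ divisible by four, there are targets for which $\nu(\J_*)<14$ and the global minimiser is not unique.}

\textit{(ii) For every fixed $\alpha>0$, it is NP-hard to compute $\J_*$ to within $1/m$ for data with $n\le m$, $1\le\sigma\le m$ and $\nu(\J_*)\le m^\alpha$. Under the exponential time hypothesis there is a constant $C_0$ such that no polynomial-time algorithm does so even when $\nu(\J_*)\le(\log_2m)^{C_0}$.}
\medskip

The choice $H_0=0$ here agrees with the prescription in \cite{BHM} that $H_0$ should generate the geodesic from $\psi_0$ to $\phi_1$. We prove Theorem 1 and Theorem 2(i) below. The proofs of one sampling estimate and of Theorem 2(ii) are in the Supplemental Material.

The first step is to replace infinitesimal variations by finite ones. Fix $H$, and choose the phase of $\phi_j$ so that $\phi_j=\cos(D_j/2)\psi(t_j)+\sin(D_j/2)u_j$ for a unit vector $u_j\perp\psi(t_j)$. Let $F_j(t)$ solve $\dot F_j=\cL_HF_j$ with
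\[
F_j(t_j)=\tfrac{\ri}2\big(|u_j\rangle\langle\psi(t_j)|-|\psi(t_j)\rangle\langle u_j|\big).
\]
Then $|F_j|=1$, and $F_j(t_j)$ drives $\psi(t_j)$ towards $\phi_j$ along a geodesic at unit speed. Define
\begin{equation}
M(t)=\frac1{\sigma^2}\sum_{t_j>t}D_jF_j(t),\qquad \dot W(t)=\int_t^TM,\quad W(0)=0,\qquad g=H-H_0-W.
\label{eq:g}
\end{equation}
Let $\tilde H=H+\Delta$ be any other admissible Hamiltonian, and mark its associated quantities by tildes. Integration by parts gives $(W,\Delta)=\int_0^T\langle M,\Delta\rangle$. Put $\ell_j=\int_0^{t_j}|\Delta|$ and $b_j=\int_0^{t_j}\langle F_j,\Delta\rangle$.

\medskip\noindent
\textit{Lemma 1. For every $\Delta$,}
\begin{equation}
\tilde D_j^2\le D_j^2-2D_jb_j+\ell_j^2,\qquad
(\pi-\tilde D_j)^2\le(\pi-D_j)^2+2(\pi-D_j)b_j+\ell_j^2.
\label{eq:hinge}
\end{equation}

These are analogues of the hinge comparison inequality of Riemannian geometry. To prove them, observe that $\xi=U^\dagger\tilde\psi$ starts at $\psi_0$ and is driven by $U^\dagger\Delta U$. In particular,
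\begin{equation}
D(\psi(t),\tilde\psi(t))\le\int_0^t|\Delta|.
\label{eq:drift}
\end{equation}
Let $F=F_j(0)$ and $\gamma(\theta)=\re^{-\ri\theta F}\psi_0$. We may assume that $\ell_j>0$, and we put $f=|\Delta|/\ell_j$. The curve $\exp(\ri\theta F\int_0^tf)\,\xi(t)$ starts at $\psi_0$ and is driven by a unitary conjugate of $\Delta-\theta fF_j$. Bounding its length by the Cauchy-Schwarz inequality, we find
\[
D(\xi(t_j),\gamma(\theta))^2\le\int_{[0,t_j]\cap\{f>0\}}\frac{|\Delta-\theta fF_j|^2}{f}=\ell_j^2-2\theta b_j+\theta^2.
\]
Since $\gamma(D_j)=U(t_j)^\dagger\phi_j$, the choice $\theta=D_j$ gives the first inequality. The state $\gamma(D_j-\pi)$ is at distance $\pi$ from $\gamma(D_j)$, hence at distance at least $\pi-\tilde D_j$ from $\xi(t_j)$. This gives the second.

If $D_j<\pi$, expanding the second inequality gives $\tilde D_j-D_j\ge-b_j-\ell_j^2/(2\pi-2D_j)$. Also $\tilde D_j^2-D_j^2\ge2D_j(\tilde D_j-D_j)$. Summing over $j$, we obtain
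\begin{equation}
-\half\sum_jw_j\ell_j^2\le\J(\tilde H)-\J(H)-(g,\Delta)-\half\|\Delta\|^2\le\frac1{2\sigma^2}\sum_j\ell_j^2,
\qquad w_j=\frac{D_j}{\sigma^2(\pi-D_j)}.
\label{eq:two}
\end{equation}
Thus $\nabla\J=g$ whenever all $D_j<\pi$. The equation $g=0$ says that $\ddot H=-M$, with $\dot H$ continuous and $\dot H(T)=0$. These are the Euler-Lagrange equations and node conditions of \cite{BHM} in Hermitian notation.

The upper bound in (\ref{eq:two}) remains valid if some $D_j=\pi$, with either sign of $F_j$. At a minimiser it would force $g=0$ for both signs, which is impossible. Every minimiser therefore has all $D_j<\pi$ and solves the Euler-Lagrange equations.

The lower bound supplies a converse. We have $\ell_j\le\int_0^T(t_j-t)_+|\dot\Delta|\,\rd t$, and the functions $(t_j-t)_+$ have the Gram matrix $G_{jk}=G_{kj}=t_j^2(3t_k-t_j)/6$ for $j\le k$. Hence $\sum_jw_j\ell_j^2\le\kappa\|\Delta\|^2$, where $\kappa$ is the largest eigenvalue of the $m\times m$ matrix $\sqrt{w_jw_k}\,G_{jk}$. We have proved the following test, which involves only the times, the tolerance and the mismatches.

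\medskip\noindent
\textit{Theorem 3. For arbitrary data, a solution $H$ of the Euler-Lagrange equations with all $D_j<\pi$ satisfies $\J(H+\Delta)\ge\J(H)+\half(1-\kappa)\|\Delta\|^2$ for every $\Delta$. It is a global minimiser if $\kappa\le1$, and the only one if $\kappa<1$.}
\medskip

The constant one is sharp. Take $m=1$, $H_0=0$ and $D(\psi_0,\phi_1)=\pi-\epsilon$, with $\epsilon\ge0$ small. Let $F$ be the unit generator of the closed geodesic through these states, in either direction. Then $H=D_1\sigma^{-2}(Tt-t^2/2)F$ is a solution if $D_1(1+G_{11}/\sigma^2)$ equals the length $\pi\pm\epsilon$ of the corresponding arc. Its cost is $(\pi\pm\epsilon)^2/(2\sigma^2+2G_{11})$, and $\kappa=1\pm\epsilon/(\pi-D_1)$. So uniqueness can fail at $\kappa=1$, and optimality can fail arbitrarily close above it.

Theorem 3 treats each target separately. To prove Theorem 1 we must exploit the fact that neighbouring targets hold competing orbits together. Put
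\[
\eta=\tilde\rho-\rho,\qquad S^2=\sum_{j=1}^m|\eta(t_j)|^2.
\]
We use an exact expansion of the cost, of the kind that underlies Krotov's method \cite{Krotov}.

\medskip\noindent
\textit{Lemma 2. If all $D_j\le1$, then for every $\Delta$,}
\begin{equation}
\J(\tilde H)\ge\J(H)+(g,\Delta)+\half\|\Delta\|^2+\frac{S^2}{4\sigma^2}-\int_0^T|M|\,|\Delta|\,|\eta|\,\rd t.
\label{eq:exp}
\end{equation}

To see this, let $\Lambda_j=\cL_{F_j}\rho$. At time $t_j$ we have $\Lambda_j=\half(|u_j\rangle\langle\psi|+|\psi\rangle\langle u_j|)$, and up to a phase $\tilde\psi=r\psi+w$ with $r\ge0$ and $w\perp\psi$. At that time $\langle\Lambda_j,\eta\rangle=2r\,{\rm Re}\langle u_j|w\rangle$ and $|\eta|=2|w|$. Expanding $\cos\tilde D_j=2|\langle\phi_j|\tilde\psi\rangle|^2-1$ and using $|\langle u_j|w\rangle|\le|w|$ gives
\[
\cos\tilde D_j-\cos D_j\le\sin D_j\,\langle\Lambda_j,\eta\rangle-\half\cos D_j\,|\eta|^2.
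\]
The function $\half\arccos^2x$ is convex, with derivative $-D/\sin D$ at $x=\cos D$, read as $-1$ when $D=0$. Since $D\cot D\ge\half$ for $D\le1$, it follows that
\begin{equation}
\half\tilde D_j^2\ge\half D_j^2-D_j\langle\Lambda_j,\eta\rangle(t_j)+\tfrac14|\eta(t_j)|^2.
\label{eq:node}
\end{equation}
Next, $\dot\Lambda_j=\cL_H\Lambda_j$ and $\dot\eta=\cL_H\eta+\cL_\Delta(\rho+\eta)$. The identity $[\rho,[\rho,F_j]]=F_j$ gives $\langle\Lambda_j,\cL_\Delta\rho\rangle=\langle F_j,\Delta\rangle$. Therefore
\[
\frac1{\sigma^2}\sum_jD_j\langle\Lambda_j,\eta\rangle(t_j)=\int_0^T\Big(\langle M,\Delta\rangle+\langle\cL_M\rho,\cL_\Delta\eta\rangle\Big)\rd t.
\]
The last inner product is at most $|M||\Delta||\eta|$, so summing (\ref{eq:node}) proves the lemma.

It remains to bound $M$ and $\eta$. Suppose that $\omega(H(t))\le\half$ at all times. Between consecutive nodes $\dot M=\cL_HM$, so $|M|$ is constant there and $M$ varies by at most $|M|/2$. The component of $\dot W$ along one fixed value of $M$ thus decreases at a rate of at least $|M|/2$. On an interval of length $l\ge1/\beta$ this forces $\int|\dot W|^2\ge|M|^2l^3/48$. Summing over the intervals yields
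\begin{equation}
\|M\|_{L^2}\le7\beta\|W\|.
\label{eq:inv}
\end{equation}
This bound does not deteriorate as $\sigma\to0$. The bound on $\eta$ is a sampling theorem for the Schr\"odinger equation, proved in the Supplemental Material.

\medskip\noindent
\textit{Lemma 3. If $\|H\|^2\le2E$, $\|\tilde H\|^2\le2E$ and $\tau\,\Omega(E)\le c$, then, for $1\le k\le m$,}
\begin{eqnarray}
\|\eta\|_{L^2}&\le&C\big(\sqrt\tau\,S+\tau^2\|\Delta\|\big),\label{eq:samp}\\
|\eta(t_k)|&\le&C\big(\max_{j<k}|\eta(t_j)|+\tau^{3/2}\|\Delta\|\big).\label{eq:extra}
\end{eqnarray}

We can now prove Theorem 1(i). For later use we assume only that
\begin{equation}
\mu:=(\tau^2+\sigma\sqrt\tau)\,\Omega(E)\le c_1
\label{eq:mu}
\end{equation}
for a small constant $c_1$. This suffices, because $\mu\le\tau^2\nu(E)$. Let $H$ and $\tilde H$ both have cost at most $E$. Then $D_j\le\sigma\sqrt{2E}\le c_1\sqrt\beta\le1$, so (\ref{eq:exp}), (\ref{eq:inv}) and (\ref{eq:samp}) all apply.

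Put $x=\|\Delta\|$ and $z^2=x^2+S^2/\sigma^2$. Since $|\eta(t_j)|\le D_j+\tilde D_j$, the triangle inequality gives $z\le2\sqrt{2E}$. Moreover $\|W\|\le\sqrt{2E}+\|g\|$ and $\sup|\Delta|\le\sqrt T\,x$. Hence
\[
\int_0^T|M||\Delta||\eta|\le C(\tau^2+\sigma\sqrt\tau)\sqrt T\big(\sqrt{2E}+\|g\|\big)xz\le C\mu\big(z^2+2\|g\|x\big).
\]
Choose $c_1$ so that $C\mu\le\frac14$. Then (\ref{eq:exp}) becomes
\begin{equation}
\J(\tilde H)-\J(H)\ge\tfrac14x^2-\tfrac32\|g\|x\ge-\tfrac94\|g\|^2.
\label{eq:star}
\end{equation}
Taking $H$ to be a minimiser, so that $g=0$, gives uniqueness and the first inequality in (\ref{eq:PL}). Taking $\tilde H=H_*$ gives the second.

Before turning to the algorithm we give the two-level example that proves Theorem 2(i). On $[0,2p]$ let $\vartheta(t)=t^2/(2p)$ for $t\le p$ and $\vartheta(t)=t-p/2$ for $t\ge p$, and let $a(t)=(t-p)_+^2/p^2$. For Hermitian $A$ and $B$, the propagator $\re^{-\ri\vartheta A}\re^{-\ri aB}$ is generated by a Hamiltonian with $H(0)=0$, namely
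\begin{equation}
H=\dot\vartheta A+\dot a\,\re^{-\ri\vartheta A}B\re^{\ri\vartheta A},\qquad
\int_0^{2p}|\dot H|^2=\frac{|A|^2}p+\frac{4|B|^2}{p^3}+\frac{4|\cL_AB|^2}{3p}.
\label{eq:ramp}
\end{equation}
Take $m=2p$, with $p\ge50$ even. Let $S_y$ and $S_z$ be spin-$\half$ matrices on the first two levels, and let $\psi_0$ be the north pole of their Bloch sphere. Set $A=\pi S_z$ and $B=S_y$, and take as targets the states reached at integer times. They lie on the great circle in the $xz$-plane, at signed polar angles $(-1)^{j-p/2}a(j)$. By (\ref{eq:ramp}) we have $\J_*\le12/p\le0.24$, and so $\nu(\J_*)\le2\sqrt{48}<14$.

The cost is invariant under $H\mapsto-\bar H$, where the bar denotes complex conjugation, and under conjugation by ${\rm diag}(1,1,-1,\ldots,-1)$. A unique minimiser would be fixed by both maps. It would therefore preserve the first two levels and act on them as $\dot\theta(t)S_y$, moving the state along the great circle with polar angle $\theta(t)$.

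The second difference of the last three target angles has modulus between $3.8$ and $4$, so its distance from $2\pi{\mathbb Z}$ exceeds two. The corresponding second difference of $\theta$ has modulus at most $\sqrt{2/3}\,\|\ddot\theta\|_{L^2}$. Consequently
\[
2\le\sqrt{2/3}\,\|H\|+D_{m-2}+2D_{m-1}+D_m\le\sqrt{(2/3+6\sigma^2)\,2\J_*}\,.
\]
This gives $\J_*\ge0.3$, a contradiction. The loss of uniqueness is caused by aliasing: the targets cannot distinguish precession at frequency $\pi$ from precession at frequency $-\pi$.

Next we construct the scheme of Theorem 1(ii). The second inequality in (\ref{eq:PL}) is of Polyak-\L{}ojasiewicz type, and it gives linear convergence of gradient descent by Polyak's argument \cite{Polyak}. Put $L=1+m^4/\sigma^2$, and let $\hat g$ be an approximate gradient with $\|\hat g-g\|\le\zeta$. Since $\sum_j\ell_j^2\le m^4\|\Delta\|^2$, the upper bound in (\ref{eq:two}) gives $\J(H-\hat g/L)\le\J(H)-(\|g\|^2-\zeta^2)/(2L)$. If $\J(H)\le E$ and (\ref{eq:mu}) holds, it follows that
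\begin{equation}
\J(H-\hat g/L)-\J_*-3\zeta^2\le\Big(1-\frac1{6L}\Big)\big(\J(H)-\J_*-3\zeta^2\big).
\label{eq:rate}
\end{equation}

To reach the region where (\ref{eq:rate}) is valid, we introduce the targets one at a time at a relaxed tolerance, and then tighten the tolerance. Let $\sigma_0$ be the least of $\sigma,2\sigma,4\sigma,\ldots$ that is at least $\tau^{3/2}$. Stage $(k,\sigma')$ is the spline problem on $[0,t_k]$ with the first $k$ targets and tolerance $\sigma'$. Its Hamiltonians are continued as constants beyond $t_k$. Starting from $H\equiv H_0$, run through the stages
\[
(1,\sigma_0),\ (2,\sigma_0),\ \ldots,\ (m,\sigma_0),\ (m,\sigma_0/2),\ \ldots,\ (m,\sigma).
\]
In each stage take $\lceil6L\log(2/\varepsilon)\rceil$ steps $H\mapsto H-\hat g/L$, with $\zeta^2=\varepsilon/6$.

We may first decrease $\varepsilon$ so that $(1+\sigma)\sqrt{2T\varepsilon}\le c/\tau^2$. Put $E_0=\J_*+\varepsilon$, so that $\nu(E_0)\le2c/\tau^2$. We claim that every stage ends with cost at most $E_0$. Initially there are no targets and the cost is zero.

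Suppose that the claim holds for stage $(k-1,\sigma_0)$, and compare its output $H$ with $\tilde H=H_*$. For $j<k$ we have $|\eta(t_j)|\le2\sigma_0\sqrt{2E_0}$, so (\ref{eq:extra}) gives $|\eta(t_k)|\le C\sigma_0\sqrt{E_0}$. The new mismatch thus obeys
\[
D_k\le\tfrac\pi2|\eta(t_k)|+\tilde D_k\le C\sigma_0\sqrt{E_0}.
\]
Hence the next stage starts with cost at most $C_1E_0$, for a constant $C_1\ge4$. The same is true after a halving of the tolerance, which at most quadruples the cost.

In every stage $\tau^2+\sigma'\sqrt\tau\le3\tau^2(1+\sigma)$, so the quantity (\ref{eq:mu}) at $E=C_1E_0$ is at most $6c\sqrt{C_1}$. For small $c$ this is below $c_1$, and also $C_1E_0\le1$. The same $\tau$ serves in all stages, because the proof of Lemma 3 uses only that $m\ge T$. Thus (\ref{eq:rate}) applies, with $\J_*$ replaced by the minimum of the stage, which is at most $\J_*$. It keeps the cost at most $C_1E_0$, and brings it within $\varepsilon$ of that minimum in the stated number of steps. This proves the claim, and (\ref{eq:PL}) then bounds $\|H-H_*\|$.

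Finally, each step can be carried out in polynomial time. Represent $H-H_0$ as a piecewise linear function on a fine grid containing the nodes, with slopes stored to fixed precision. Since $|\ddot W|=|M|\le m/\sigma^2$, a grid of polynomial size interpolates $W$ to within $\zeta/2$ in the norm $\|\cdot\|$. Its slopes are needed only to inverse polynomial accuracy, and they follow from (\ref{eq:g}) once $U$ is known. Euler's method computes $U$ to such accuracy in polynomially many steps, because $\omega(H)\le1$ and $\|H\|^2\le2$. The errors in $D_jF_j$ are also controlled, because $D_jF_j(t_j)$ is a Lipschitz function of $\rho(t_j)$ for $D_j\le2$. All rounding errors are absorbed in $\zeta$. This completes the proof of Theorem 1.

Theorems 1 and 2 place the loss of uniqueness at $\nu$ of order one when the dimension is fixed. Under the exponential time hypothesis, they place the loss of tractability between $c/\log^4(2m)$ and $(\log_2m)^{C_0}$ when it is not. We have not determined whether the logarithm in Theorem 1 is necessary in high dimensions, and the hard instances below use a growing number of levels.

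\begin{appendix}

\section{Sampling estimate via frozen Hamiltonians: Supplemental Material}

Here we prove Lemma 3. Write $\Omega=\Omega(E)$ and assume that $\tau\Omega\le\half$. For $t\le\tau$, (\ref{eq:drift}) gives $|\eta(t)|\le\tau^{3/2}\|\Delta\|$. This proves (\ref{eq:samp}) if $T\le\tau$, and (\ref{eq:extra}) if $t_k\le\tau$.

Now consider a window $I=[t_*,t_*+\tau]\subset[0,T]$. Write $\|\Delta\|_I^2=\int_I|\dot\Delta|^2$, and likewise for $H$, and put
\[
X=\sup_I|\eta|,\qquad R=\tau^{3/2}\|\Delta\|_I+\big(\tau^{5/2}\|H\|_I+\tau/m\big)\sqrt T\,\|\Delta\|.
\]
Freeze the Hamiltonians at $A=H(t_*)$ and $\tilde A=\tilde H(t_*)$. Let $\rho^\circ$ and $\tilde\rho^\circ$ be the orbits that these generate from $\rho(t_*)$ and $\tilde\rho(t_*)$, and let $\eta^\circ=\tilde\rho^\circ-\rho^\circ$. The error $e=\eta-\eta^\circ$ vanishes at $t_*$ and satisfies
\[
\dot e=\cL_{\tilde A}e+\cL_{\tilde H-\tilde A}\,\eta+\cL_{\Delta-\Delta(t_*)}\,\rho+\cL_{\Delta(t_*)}(\rho-\rho^\circ).
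\]
On $I$ we have $|\tilde H-\tilde A|\le\Omega$, $|\Delta-\Delta(t_*)|\le\sqrt\tau\|\Delta\|_I$ and $|\rho-\rho^\circ|\le\tau^{3/2}\|H\|_I$, while $|\Delta(t_*)|\le\sqrt T\|\Delta\|$. Since $\cL_{\tilde A}$ is skew-adjoint, integration gives
\begin{equation}
\sup_I|\eta-\eta^\circ|\le\tau\Omega X+R.
\label{eq:freeze}
\end{equation}

We next find a function $P$ on $I$ such that
\begin{equation}
\sup_I|\dot P|\le\half\sup_I|P|,\qquad \sup_I|\eta-P|\le C(\tau\Omega X+R).
\label{eq:P}
\end{equation}
Suppose first that $\tau=4d^2$ with $d=\lceil\log_22m\rceil$. Let $P$ be the Taylor polynomial of $\eta^\circ$ of degree $d$ at $t_*$. Markov's inequality \cite{BE} states that $\sup|\dot P|\le(2d^2/\tau)\sup|P|$ for real polynomials of degree $d$ on an interval of length $\tau$. Applied to every scalar component $\langle Y,P\rangle$, it gives the first property. The derivative of $\eta^\circ$ of order $d+1$ is
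\[
\cL_{\tilde A}^{d+1}\eta^\circ+\big(\cL_{\tilde A}^{d+1}-\cL_A^{d+1}\big)\rho^\circ,
\]
and its norm is at most $\Omega^{d+1}|\eta^\circ|+\sqrt2\,(d+1)\Omega^d|\Delta(t_*)|$. As $(\tau\Omega)^d\le1/(2m)$, the Taylor remainder is at most $\tau\Omega\sup_I|\eta^\circ|+\tau|\Delta(t_*)|/m$. Together with (\ref{eq:freeze}), this gives the second property.

To define $\tau_n$, consider the monic linear differential equations of order $2(n+1)^2$ with constant coefficients and characteristic roots in the closed unit disc. The pairs consisting of such an equation and a unit vector of initial data form a compact set. On this set the ratio $\sup_{[0,1]}|f'|/\sup_{[0,1]}|f|$ for the solution $f$ is continuous, so it is bounded by some $K_n\ge1$. Put $\tau_n=2K_n$. Each scalar component of $x\mapsto\eta^\circ(t_*+\tau x)$ solves such an equation, whose characteristic polynomial is the product of those of $\tau\cL_A$ and $\tau\cL_{\tilde A}$. For $\tau=\tau_n$, therefore, (\ref{eq:P}) holds with $P=\eta^\circ$.

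The passage from a derivative bound to a sampling inequality is classical \cite{EZ}. Every point of $I$ is within unit distance of a node in $[t_*,t_*+\tau)$, counting $t_0$ as a node. By the first property in (\ref{eq:P}), $\sup_I|P|$ is thus at most twice the maximum of $|P|$ over these nodes. By the second property, and after absorbing the term $C\tau\Omega X$ for small $\tau\Omega$,
\begin{equation}
X\le C\Big(\max_{t_j\in[t_*,t_*+\tau)}|\eta(t_j)|+R\Big).
\label{eq:window}
\end{equation}
Since $\sqrt T\|H\|\le\Omega$ and $T\le m$, we have $R\le3\tau^{3/2}\|\Delta\|$. The window ending at $t_k$ then gives (\ref{eq:extra}).

For (\ref{eq:samp}), cover $[0,T)$ by at most $2T/\tau$ half-open windows, with no point in more than two of them. Summing $\tau X^2$ over these windows gives
\[
\|\eta\|_{L^2}^2\le C\Big(\tau S^2+\big(\tau^4+\tau^6\Omega^2+\tau^2T^2/m^2\big)\|\Delta\|^2\Big)\le C\big(\tau S^2+\tau^4\|\Delta\|^2\big),
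\]
as required.

\section{Hardness via three-dimensional matching: Supplemental Material}

Here we prove Theorem 2(ii). The targets will oscillate about $\psi_0$ at many frequencies, each in its own direction. A slowly varying Hamiltonian can follow different frequencies only in orthogonal directions, so the optimal spline must select an orthonormal basis from a list. For related hardness results on optimisation over subspaces and frames, see \cite{LLY}.

An instance of three-dimensional matching consists of three disjoint sets of size $n/3$, and a family of distinct triples with one element in each set. Deciding whether there is a perfect matching, that is, $n/3$ disjoint triples, is NP-complete \cite{Karp}. Label an orthonormal basis of $\psi_0^\perp$ by the $n$ elements. On the coordinates of each triple, in the order of the three sets, place the three rows of the orthogonal matrix with diagonal entries $\frac13$ and off-diagonal entries $-\frac23$. This produces unit vectors $v_1,\ldots,v_s$.

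We may assume that $s\ge n$ and, by taking disjoint copies of the instance, that $s$ is large. All implied constants below are absolute.

Two of the vectors are orthogonal if they come from the same triple or from disjoint triples. Otherwise their inner product is a nonzero multiple of $\frac19$. Hence $n$ of them are mutually orthogonal if and only if there is a perfect matching.

Suppose that there is none. If $x_1,\ldots,x_s\in{\mathbb C}^{n+1}$ are mutually orthogonal and at most $n$ of them are nonzero, then
\begin{equation}
\sum_i|x_i-v_i|^2\ge\Gamma^2,\qquad\Gamma:=\sqrt{s-n+1/400}.
\label{eq:gap}
\end{equation}
Indeed, each zero vector contributes one to the sum. If (\ref{eq:gap}) failed, exactly $n$ of the $x_i$ would be nonzero, each within $\frac1{20}$ of its $v_i$. These $v_i$ would have mutual inner products of modulus below $\frac1{20}+\frac{21}{400}<\frac19$, and so would be orthogonal.

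Now define the spline problem. Put $N=(s+1)s^5$, let $p\ge N^7$ be any multiple of $2N$, and set
\[
m=2p-1,\qquad\sigma=N^3,\qquad\delta=N^4/p\le N^{-3}.
\]
With $a(t)$ as in (\ref{eq:ramp}), the targets at times $t_j=j$ are
\begin{equation}
\phi_j=\psi_0+\delta a_jy_j,\qquad y_j=\sum_{i=1}^s\re^{-\ri\theta_ij}v_i,\qquad\theta_i=\frac{2\pi i}{s+1},\qquad a_j=a(N\lfloor j/N\rfloor).
\label{eq:targets}
\end{equation}
The times $0,\ldots,m$ split into blocks of $N$ consecutive integers. On each block $a_j$ is constant, and the sequences $\re^{-\ri\theta_ij}$, $0\le i\le s$, are mutually orthogonal. Put
\[
Z=2\delta\Big(\sum_ja_j^2\Big)^{1/2},\qquad Q=\frac{\sigma\sqrt{2\J_*}}Z=\frac1Z\min_H\Big(\sigma^2\|H\|^2+\sum_jD_j^2\Big)^{1/2}.
\]
Then $c\,\delta\sqrt p\le Z\le2\delta\sqrt p$. For $H=0$ we have $D_j\le2\delta a_j|y_j|$, and $|y_j|^2$ has mean $s$ on each block. Thus $Q\le\sqrt s$, and
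\begin{equation}
\nu(\J_*)=\frac{1+\sigma}\sigma\sqrt m\,ZQ\le4\sqrt{2s}\,N^4\le\half N^5.
\label{eq:nuhard}
\end{equation}
This bound does not depend on $p$. We shall show that
\begin{equation}
Q\le\sqrt{s-n}+O(1/s)\ \ \text{if there is a perfect matching},\qquad Q\ge\Gamma-O(1/s)\ \ \text{otherwise}.
\label{eq:yesno}
\end{equation}

Suppose first that $\{v_i\}_{i\in{\mathcal B}}$ is an orthonormal basis of $\psi_0^\perp$. Use (\ref{eq:ramp}) with
\[
A=\sum_{i\in{\mathcal B}}\theta_i|v_i\rangle\langle v_i|,\qquad B=\ri\delta\sum_{i\in{\mathcal B}}\big(|v_i\rangle\langle\psi_0|-|\psi_0\rangle\langle v_i|\big).
\]
Removing the trace of $H$ changes no ray and does not increase the cost. We obtain $\|H\|^2=O(s/p)$, so $\sigma\|H\|/Z=O(\sqrt s/N)$. Since $p/2$ is a multiple of $s+1$,
\[
\psi(j)=\psi_0+\delta a(j)\sum_{i\in{\mathcal B}}\re^{-\ri\theta_ij}v_i+O(\delta^2s).
\]
Using $|a(j)-a_j|\le2N/p$ and $D_j\le2\arcsin|\psi(j)-\phi_j|$, we find
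\[
D_j\le2\delta a_j\Big|\sum_{i\notin{\mathcal B}}\re^{-\ri\theta_ij}v_i\Big|+O(\delta/s).
\]
The squared norm of this sum has mean $s-n$ on each block. This proves the first half of (\ref{eq:yesno}). The second half rests on a bound for constant Hamiltonians.

\medskip\noindent
\textit{Lemma 4. Suppose that there is no perfect matching. For any unitary $V$, unit vector $\chi$ and $0<d\le N^{-3}$,}
\[
r:=\frac1{2d}\Big(\frac1N\sum_{j=0}^{N-1}D(V^j\chi,\psi_0+dy_j)^2\Big)^{1/2}\ge\Gamma-O(1/s).
\]

We may assume that $r\le\sqrt s$. Write $\chi_j=V^j\chi=q_j\psi_0+z_j$, with $z_j\perp\psi_0$. For $j<N$ we have $D(\chi_j,\psi_0)\le2d\sqrt{sN}+2ds$, so $|z_j|\le\epsilon:=2d\sqrt{sN}$.

Choose the phases of $\chi$ and $V$ so that $q_0,q_1>0$. The inner product $\langle\chi_j|\chi_{j+1}\rangle$ is independent of $j$, whence $\bar q_jq_{j+1}=1+O(\epsilon^2)$ for $j<N-1$. Since $|q_j|^2=1+O(\epsilon^2)$, this gives $q_{j+1}-q_j=O(\epsilon^2)$. It follows that $q_j=1+O(N\epsilon^2)=1+O(d/s)$ for $j<N$.

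The distance between two states is at least the norm of the difference of their projectors. Retaining only the off-diagonal blocks with respect to $\psi_0$, we get
\[
\half D(\chi_j,\psi_0+dy_j)\ge\Big|\bar q_jz_j-\frac{dy_j}{1+d^2|y_j|^2}\Big|\ge|\chi_j-\psi_0-dy_j|-O(d/s).
\]
By Bessel's inequality, the Fourier coefficients $\hat\chi_i=N^{-1}\sum_{j<N}\re^{\ri\theta_ij}\chi_j$ therefore satisfy
\begin{equation}
\Big(\sum_{i=1}^s|\hat\chi_i/d-v_i|^2\Big)^{1/2}\le r+O(1/s).
\label{eq:bessel}
\end{equation}

These coefficients are approximate eigenvectors of $V$. Indeed $(\re^{\ri\theta_i}V-1)\hat\chi_i=(\chi_N-\chi_0)/N$, and
\[
|\chi_N-\chi_0|\le|\chi_1-\chi_0|+|\chi_{N-1}-\chi_0|=O(\epsilon).
\]
For $0\le i\le s$, let $\Pi_i$ be the spectral projector of $V$ for the half-open arc of length $2\pi/(s+1)$ centred at $\re^{-\ri\theta_i}$. Eigenvalues $\lambda$ outside this arc obey $|\re^{\ri\theta_i}\lambda-1|\ge1/s$. As $N\ge s^6$, we obtain
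\[
|(1-\Pi_i)\hat\chi_i|=O(s\epsilon/N)=O(ds^{-3/2}).
\]
Likewise $|(1-\Pi_0)\chi|\le s|\chi_1-\chi_0|<1$, so $\Pi_0\ne0$. The vectors $x_i=\Pi_i\hat\chi_i/d$, $1\le i\le s$, are thus mutually orthogonal and lie in a space of dimension at most $n$. Replacing $\hat\chi_i/d$ by $x_i$ changes the left side of (\ref{eq:bessel}) by $O(1/s)$. Now (\ref{eq:gap}) proves the lemma.

Let $H$ be a minimiser for an instance with no perfect matching. Then $\|H\|\le\sqrt s\,Z/\sigma$. On the time interval $I$ spanned by each block, freeze $H$ at its initial value, and start from the true state. By (\ref{eq:drift}) this changes each mismatch in the block by at most $N^{3/2}\|H\|_I$. It therefore changes $(\sum_jD_j^2)^{1/2}$ by at most $N^2\|H\|\le Z\sqrt s/N$. Applying Lemma 4, with $d=\delta a_j$, to each block on which $a_j\ne0$ gives
\[
\Big(\sum_jD_j^2\Big)^{1/2}\ge Z\big(\Gamma-O(1/s)\big).
\]
This completes the proof of (\ref{eq:yesno}).

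For large $s$ we thus have $Q^2\le s-n+1/1600$ in one case and $Q^2\ge s-n+3/1600$ in the other. The corresponding values of $\J_*$ are separated by at least $Z^2/(1600\sigma^2)\ge cN^2/p>10/m$, about a threshold that is an explicit rational number.

We round the targets other than $\psi_0$ to rational vectors, moving each by at most $m^{-3}$ in the metric $D$. This changes every cost by at most $\pi/(m\sigma)^2$, and by (\ref{eq:nuhard}) it leaves $\nu(\J_*)\le N^5$. An approximation of $\J_*$ to within $1/m$ then decides the matching problem. The instance has $n\le m$ and $1\le\sigma\le m$, and it is constructed in time polynomial in $m$.

It remains to choose $p$. With $p=2N^k$ and $k=\max\{7,\lceil5/\alpha\rceil\}$, the reduction is polynomial and $\nu(\J_*)\le m^\alpha$. This proves NP-hardness.

The exponential time hypothesis \cite{IP} implies that 3-SAT with $q$ variables cannot be decided in time $2^{o(q)}$. Such a formula has $O(q^3)$ distinct clauses, so it reduces to a matching instance with $s\le q^{O(1)}$. Take $p=2N^72^{\lceil\sqrt q\rceil}$. Then $m=2^{O(\sqrt q)}$, and $\nu(\J_*)\le N^5\le(\log_2m)^{C_0}$ for an absolute constant $C_0$. A polynomial-time algorithm for these spline problems would decide the formula in time $2^{O(\sqrt q)}$, contradicting the hypothesis. This completes the proof of Theorem 2.

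\end{appendix}

\end{document}
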